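\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Elastoplastic structures driven by white noise: invariant measures and exponential ergodicity}
\author{Claude}
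\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random vibration of an elastoplastic structure is described by a degenerate stochastic variational inequality. Its ergodic theory has been developed for a single perfectly plastic oscillator, while uniqueness of the steady state has remained open already for the bilinear oscillator. We treat viscously damped structures with any finite number of degrees of freedom, with or without kinematic hardening, and with arbitrarily degenerate noise. For every convex yield set, the ergodic invariant measures are translates of one another by self-stresses. For polyhedral and von Mises elements, uniqueness is equivalent to exponential mixing for almost every choice of yield thresholds. For uniaxial and von Mises elements, we give an algebraic condition that is necessary and sufficient for exponential mixing at all thresholds. A Kalman condition and a vertex of the yield set give exponential convergence in total variation, which settles the bilinear case.
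\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification:} 37A25, 47J40, 60H10, 74C05, 74H50}

\section{Introduction}

We study a finite elastoplastic structure shaken by white noise. Its state consists of the velocities $v\in\R^n$, the stresses $h\in\R^\ell$ that always respond elastically, and the stresses $z\in\R^m$ that are confined to a yield set $Z$. In coordinates where the energy is $\frac12(|v|^2+|h|^2+|z|^2)$, the equations of motion are
\begin{equation}\label{eq:main}
\begin{aligned}
dv_t&=(f-Cv_t-H^{\top}h_t-B^{\top}z_t)\,dt+\Sigma\,dW_t,\\
\dot h_t&=Hv_t,\\
\dot z_t&=Bv_t-\xi_t,\qquad z_t\in Z,\quad \xi_t\in N_Z(z_t).
\end{aligned}
\end{equation}
The first line is Newton's law, with a static load $f$, a damping matrix $C$, a standard Brownian motion $W$ in $\R^d$, and an arbitrary $n\times d$ matrix $\Sigma$. The matrices $H$ and $B$ turn velocities into strain rates. The last line is the flow rule. The plastic strain rate $\xi$ lies in the normal cone
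\[
N_Z(z)=\{\xi:\ip{\xi}{z-z'}\ge0\text{ for all }z'\in Z\},
\]
so it vanishes while $z$ is in the interior of $Z$.

Throughout, $Z$ is compact and convex with $0$ in its interior, and
\begin{equation}\label{eq:ass}
\ip{Cv}{v}\ge\gamma|v|^2\ \text{ for some }\gamma>0,\qquad H:\R^n\to\R^\ell\text{ is onto}.
\end{equation}
We allow $\ell=0$. The condition on $H$ is a normalization, since the part of $h$ orthogonal to the range of $H$ is conserved and exerts no force. We write $y=(v,h)$ and $x=(y,z)$, and the state space is $\X=\R^{n+\ell}\times Z$.

System \eqref{eq:main} covers trusses, shear buildings, parallel assemblies of elastoplastic springs, and spatial discretizations of the Prandtl--Reuss equations. Linear kinematic hardening and pressure components are part of $h$. Since $C$ need not be symmetric, the state of a stable linear filter can be appended to $v$ in suitably scaled coordinates, so filtered noise is covered too. The two simplest cases have $n=m=d=1$, $Z=[-b,b]$ and $B,\Sigma\neq0$. They are the \emph{elasto-perfectly-plastic oscillator} ($\ell=0$) and the \emph{bilinear oscillator} ($\ell=1$). Both have been standard models of random vibration since the 1960s \cite{Caughey,KS}.

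The mathematical theory began with Bensoussan and Turi \cite{BT06,BT08}, who proved that the elasto-perfectly-plastic oscillator has a unique invariant measure. Filtered noise was treated in \cite{BM} and penalized models in \cite{LM}. Mertz, Nersesyan and Rissel \cite{MNR} proved exponential mixing for this oscillator by controllability arguments. For the bilinear oscillator, Guo, Ip and Wang \cite{GIW} recently developed a PDE method for computing an invariant measure, and noted that existence and uniqueness of a steady state had not been established. Existence follows from a Lyapunov estimate. We know of no proof of uniqueness for that model, and of no ergodic theorem for general structures of the form \eqref{eq:main}. General results on multivalued equations, such as \cite{RWZ}, assume elliptic noise.

More is known under deterministic periodic loading. There the stresses approach a periodic regime, and different regimes have the same stress rates \cite{FA,Krejci,GM1,CGV}. Non-uniqueness of the regime can persist under perturbations of the structure \cite{GM2}.

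Our goal is to decide when \eqref{eq:main} has a unique invariant measure and when it mixes exponentially. The obstacle is the space of \emph{self-stresses}
\begin{equation}\label{eq:S}
S=\{r=(0,r_h,r_z):\ H^{\top}r_h+B^{\top}r_z=0\}.
\end{equation}
Along any solution $X_t=(v_t,h_t,z_t)$ we have
\begin{equation}\label{eq:conserved}
\frac{d}{dt}\ip{r}{X_t}=-\ip{r_z}{\xi_t},\qquad r\in S.
\end{equation}
Thus $\ip{r}{X_t}$ is conserved as long as nothing yields. If $S\ne\{0\}$, H\"ormander's condition fails at every interior point, however rich the noise is. The elasto-perfectly-plastic oscillator has $S=\{0\}$, but the bilinear oscillator has $\dim S=1$. A self-stress can be forgotten only at the boundary of $Z$, where the dynamics is not smooth. With degenerate noise, one does not even know in advance which parts of the boundary are visited.

Our first result holds for every yield set. Let $X^x$ be the solution starting at $x$, and $P_t(x,\cdot)$ the law of $X^x_t$. All solutions are driven by the same $W$, and random initial data are independent of $W$. Invariant measures are always probability measures.

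\begin{theorem}\label{thm:structure}
System \eqref{eq:main} has an ergodic invariant measure. Fix one, $\pi$, and set
\[
\cR=\{r\in S:\ \supp\pi+r\subset\X\}.
\]
Then $\cR$ is compact and convex, and the ergodic invariant measures are exactly the translates $\pi_r=\pi(\cdot-r)$, $r\in\cR$. If $Y$ is a solution with $Y_0\sim\pi$, then almost surely, for all $x\in\X$, the difference $X^x_t-Y_t$ converges to a point of $\cR$ as $t\to\infty$.
\end{theorem}

To obtain rates we consider the usual classes of yield sets. Let $\R^m=E_0\oplus E_1\oplus\dots\oplus E_p$ be an orthogonal decomposition with projections $\Pi_i$. Let $Q_i$ be symmetric and positive definite on $E_i$ for $1\le i\le p$, and let $\nu_{p+1},\dots,\nu_k$ positively span $E_0$. For a vector of \emph{thresholds} $b\in(0,\infty)^k$, put
\begin{equation}\label{eq:Zb}
Z_b=\{z:g_i(z)\le b_i,\ 1\le i\le k\},\qquad
g_i(z)=\begin{cases}\ip{Q_i\Pi_iz}{\Pi_iz}^{1/2},&i\le p,\\ \ip{\nu_i}{z},&i>p.\end{cases}
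\end{equation}
So $Z_b$ is the product of a polytope and $p$ ellipsoids, and either kind of factor may be absent. An ellipsoid describes a von Mises element, or a uniaxial element when $\dim E_i=1$. Keeping all other data fixed, let
\[
\cM=\{b\in(0,\infty)^k:\ \text{\eqref{eq:main} with $Z=Z_b$ has more than one invariant measure}\},
\]
and let $\overline{\cM}$ be its closure in $(0,\infty)^k$. We also need the linear system obtained by deleting $z$, and its controllable subspace:
\begin{equation}\label{eq:A}
A=\begin{pmatrix}-C&-H^{\top}\\ H&0\end{pmatrix},\qquad
\bar\Sigma=\begin{pmatrix}\Sigma\\0\end{pmatrix},\qquad
\cV=\sum_{j\ge0}\operatorname{range}(A^j\bar\Sigma).
\end{equation}
An element $i\in\{1,\dots,p\}$ is called \emph{excited} if $\Pi_iBv\ne0$ for some $(v,h)\in\cV$.

\begin{theorem}[Main result]\label{thm:main}
Let $Z=Z_b$, and let $\Sigma$ be arbitrary.
\begin{enumerate}
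\item If $b\notin\overline{\cM}$, there are $c,\lambda>0$ such that for all $x,\tilde x\in\X$ and $t\ge0$,
\begin{align}
\E|X^x_t-X^{\tilde x}_t|&\le ce^{-\lambda t}(1+|x|+|\tilde x|)\,|x-\tilde x|,\label{eq:sync}\\
\mathcal W_1\big(P_t(x,\cdot),\pi\big)&\le ce^{-\lambda t}(1+|x|^2).\label{eq:mix}
\end{align}
Here $\pi$ is the unique invariant measure and $\mathcal W_1$ is the Wasserstein distance.
\item The set $\overline{\cM}\setminus\cM$ is Lebesgue-null. Hence, for almost every $b$, uniqueness of the invariant measure is equivalent to the exponential mixing \eqref{eq:mix}.
\item Suppose $E_0=\{0\}$. Then \eqref{eq:sync}--\eqref{eq:mix} hold for every $b$ if and only if no nonzero $r\in S$ satisfies $\Pi_ir_z=0$ for all excited elements $i$.
\end{enumerate}
\end{theorem}

If $S=\{0\}$, then $\cM$ is empty by Theorem~\ref{thm:structure}, so the structure mixes exponentially for all thresholds and all $\Sigma$. The distance in \eqref{eq:mix} cannot in general be replaced by total variation (Appendix~\ref{sc:examples}). It can when the structure is able to lock at a vertex of $Z$. For a signed measure $\mu$, write $\|\mu\|=\int(1+|y|)\,d|\mu|$.

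\begin{theorem}\label{thm:tv}
Suppose that $\cV=\R^{n+\ell}$, and that $Bv^*$ lies in the interior of $N_Z(z^*)$ for some $v^*\in\R^n$ and $z^*\in Z$. Then the invariant measure $\pi$ is unique, and there are $c,\lambda>0$ such that
\[
\|\mu P_t-\pi\|\le ce^{-\lambda t}\|\mu-\pi\|
\]
for all $t\ge0$ and all initial laws $\mu$ with a finite first moment.
\end{theorem}

The vertex condition holds whenever $Z$ is a box and $B$ has no zero row. For the bilinear oscillator, the vectors $\bar\Sigma=(\Sigma,0)$ and $A\bar\Sigma=(-C\Sigma,H\Sigma)$ are independent. This oscillator is therefore uniquely and exponentially ergodic for all values of its parameters. Appendix~\ref{sc:examples} applies the theorem to shear buildings of any height driven by a single ground acceleration.

Theorem~\ref{thm:structure} adapts the rigidity argument for periodic regimes \cite{Krejci,GM1} to stationary pairs of solutions. The main work is in Theorem~\ref{thm:main}. We show that two solutions which activate the \emph{same} constraints approach each other by a definite factor, unless some self-stress is invisible to those constraints. A pigeonhole argument along a segment extends the contraction to all pairs. If a self-stress stays invisible forever, then relaxing the unused constraints by any amount destroys uniqueness. The passage from local to global estimates follows the proofs of Harris' theorem in \cite{HM,HMS}.

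Section~\ref{sc:path} collects the pathwise estimates. Sections~\ref{sc:inv}, \ref{sc:exp} and~\ref{sc:tv} prove Theorems~\ref{thm:structure}, \ref{thm:main} and~\ref{thm:tv}. Section~\ref{sc:conclusion} lists the remaining questions, and Appendix~\ref{sc:examples} contains examples. For two solutions $X$ and $\tilde X$ we write $\delta X=X-\tilde X$, $\delta\xi=\xi-\tilde\xi$, and so on. The letter $c$ denotes positive constants that may change from line to line.

\section{Pathwise formulation: basic estimates}\label{sc:path}

Since the noise is additive, we may replace $W$ by any continuous path $\omega$ with $\omega_0=0$. A solution is then a continuous path in $\X$, with $h$ and $z$ locally absolutely continuous, which satisfies the first line of \eqref{eq:main} in integrated form and the other two almost everywhere.

We use the following classical fact \cite{Brezis,Moreau,Krejci}. For a closed convex set $Z$, a point $z_0\in Z$ and a continuous function $u$, the inclusion $\dot z\in u-N_Z(z)$ has a unique locally absolutely continuous solution. Two such solutions satisfy $|\delta z_t|\le|\delta z_0|+\int_0^t|\delta u_s|\,ds$. With this bound, Picard iteration in $v$ gives a unique global solution of \eqref{eq:main}, which is a measurable and non-anticipating function of $\omega$. Boundedness of $Z$ is not needed for this. Taking $\omega=W$ gives a Markov process.

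\begin{lemma}\label{lem:energy}
At every $t>0$ where $z$ is differentiable, $\dot z_t$ is orthogonal to $N_Z(z_t)$. In particular $|\dot z|^2+|\xi|^2=|Bv|^2$ almost everywhere. Two solutions with the same noise path satisfy
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}|\delta X|^2=-\ip{C\delta v}{\delta v}-\ip{\delta\xi}{\delta z},
\qquad \ip{\xi}{\delta z}\ge0\ge\ip{\tilde\xi}{\delta z}.
\end{equation}
\end{lemma}

\begin{proof}
If $\nu\in N_Z(z_t)$, the function $s\mapsto\ip{\nu}{z_s}$ is maximal at $s=t$. This gives the first claim. In the equation for $\delta X$ the noise cancels, and the terms containing $B$ and $H$ form a skew-symmetric operator. This gives the identity in \eqref{eq:energy}. The inequalities are the definition of $N_Z$.
\end{proof}

So $|\delta X_t|$ is nonincreasing. It follows that the process and the two-point motion $(X^x,X^{\tilde x})$ are Feller. Next, define
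\[
O_t(\omega)=\bar\Sigma\omega_t+\int_0^tAe^{(t-s)A}\bar\Sigma\omega_s\,ds .
\]
The random vector $O_t:=O_t(W)=\int_0^te^{(t-s)A}\bar\Sigma\,dW_s$ is centered Gaussian. For $t>0$ its support is $\cV$, the range of the controllability Gramian.

\begin{lemma}\label{lem:lyap}
The eigenvalues of $A$ have negative real parts, and $|e^{tA}|\le1$ for $t\ge0$. There are constants $M_0,K\ge1$, depending on $Z$ only through an upper bound for $\sup_Z|z|$, such that for all $t\ge0$,
\begin{equation}\label{eq:duhamel}
|y_t-e^{tA}y_0-O_t|\le M_0,\qquad \E|y_t-e^{tA}y_0|^2\le K^2 .
\end{equation}
Every invariant measure $\pi$ satisfies $\int|y|^2d\pi\le K^2$.
\end{lemma}

\begin{proof}
For complex $y=(v,h)$ we have $\operatorname{Re}\ip{Ay}{y}\le-\gamma|v|^2$. Hence $|e^{tA}|\le1$, and an eigenvector whose eigenvalue has nonnegative real part has $v=0$. Then $H^{\top}h=0$, so $h=0$ by \eqref{eq:ass}, which is impossible. The force $f-B^{\top}z$ is bounded, so Duhamel's formula gives \eqref{eq:duhamel}. If $X_0\sim\pi$, then $y_t-e^{tA}y_0$ converges in law to the $y$-marginal of $\pi$, and Fatou's lemma gives the last claim.
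\end{proof}

Fix $T_0$ with $|e^{tA}|\le\frac12$ for $t\ge T_0$. Then $|y|$ is a Lyapunov function:
\begin{equation}\label{eq:lyap}
\E|y_t|\le|y_0|+K\quad(t\ge0),\qquad \E|y_t|\le\tfrac12|y_0|+K\quad(t\ge T_0).
\end{equation}
We shall work on its compact convex level set
\[
\cC=\{x\in\X:|y|\le8K\}.
\]

The last lemma of this section lets us pass to the limit in the flow rule.

\begin{lemma}\label{lem:closed}
Let $u^j\to u$ and $z^j\to z$ uniformly on $[0,T]$, where the $u^j$ are continuous and the $z^j$ are uniformly Lipschitz. Then $\xi^j=u^j-\dot z^j$ converges weakly in $L^2$ to $\xi=u-\dot z$. Let $F_j$ and $F$ be closed convex sets such that each point of $F$ is a limit of points of $F_j$. If $z$ takes values in $F$ and $\xi^j\in N_{F_j}(z^j)$ a.e., then $\xi\in N_F(z)$ a.e.
\end{lemma}

\begin{proof}
The $\xi^j$ are uniformly bounded and converge to $\xi$ as distributions, hence weakly. Given $q\in F$, choose $q_j\in F_j$ with $q_j\to q$. For $s<t$, the inequality $\int_s^t\ip{\xi^j}{z^j-q_j}\ge0$ passes to the limit. Therefore $\ip{\xi}{z-q}\ge0$ a.e. It remains to let $q$ run over a countable dense subset of $F$.
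\end{proof}

When the $z^j$ come from solutions and $u^j=Bv^j$, the Lipschitz hypothesis follows from Lemma~\ref{lem:energy}.

\section{Invariant measures: Proof of Theorem~\ref{thm:structure}}\label{sc:inv}

We first describe the case of no dissipation in \eqref{eq:energy}. The argument is the one used to compare periodic regimes in \cite{Krejci,GM1}.

\begin{lemma}\label{lem:rigid}
If two solutions with the same noise path stay at a constant distance, then $\delta X$ is a constant element of $S$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\delta v=0$ and $\ip{\xi}{\delta z}=\ip{\tilde\xi}{\delta z}=0$ a.e. Hence both $\xi$ and $\tilde\xi$ belong to $N_Z(z)\cap N_Z(\tilde z)$. By Lemma~\ref{lem:energy}, $\delta\xi$ is orthogonal to $\delta\dot z$. But $\delta\dot z=B\delta v-\delta\xi=-\delta\xi$, so $\delta\dot z=0$. Also $\delta\dot h=0$, and the equation for $\delta v$ reads $H^{\top}\delta h+B^{\top}\delta z=0$.
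\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The Feller property and \eqref{eq:lyap} give an invariant measure by the Krylov--Bogoliubov argument. Ergodic decomposition gives an ergodic one. The set $\cR$ is closed and convex and contains $0$. It is bounded because $Z$ is bounded and $H^{\top}$ is injective.

\textit{Step 1: translates are invariant.} Let $r\in\cR$ and $Y=(v,h,z)$. Almost surely $z_t+r_z\in Z$ for all $t$, so $\ip{\xi_t}{r_z}\le0$. By \eqref{eq:conserved}, $\ip{r}{Y_t}$ is nondecreasing. Its law does not depend on $t$, so it is constant. Thus $\ip{\xi_t}{r_z}=0$ and $\xi_t\in N_Z(z_t+r_z)$ a.e. This shows that $Y+r$ is a solution, and so $\pi_r$ is invariant and ergodic. By separability, almost surely $Y+r$ is a solution for all $r\in\cR$ at once.

\textit{Step 2: convergence.} Fix $x$ and set $\Delta_t=X^x_t-Y_t$. By Step 1, $|\Delta_t-r|$ is nonincreasing for every $r\in\cR$. Hence $\dist(\Delta_t,\cR)$ is nonincreasing too.

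The time averages of the laws of $(X^x_t,Y_t)$ are tight. Let $\Gamma$ be a limit point. It is invariant for the two-point motion and has second marginal $\pi$. For a pair $(X',Y')$ started from $\Gamma$, the distance is stationary and nonincreasing, hence constant. By Lemma~\ref{lem:rigid}, $X'=Y'+r$ for a random $r\in S$. By ergodicity, the trajectory of $Y'$ is almost surely dense in $\supp\pi$. Since $X'$ stays in $\X$, we get $r\in\cR$.

Consequently, the time averages of $\E[1\wedge\dist(\Delta_t,\cR)]$ tend to $0$ along a subsequence. By monotonicity, $\dist(\Delta_t,\cR)\to0$ almost surely. So $\Delta_t$ has a limit point $r\in\cR$, and it converges to $r$ because $|\Delta_t-r|$ is nonincreasing. This holds simultaneously for a countable dense set of points $x$. It extends to all $x$ because $x\mapsto X^x_t$ is $1$-Lipschitz.

\textit{Step 3: there are no other ergodic measures.} Let $\pi'$ be ergodic and $X_0\sim\pi'$. Almost surely the empirical measures of $X$ and $Y$ converge weakly to $\pi'$ and $\pi$, while $X_t-Y_t$ tends to some $r\in\cR$. Hence $\pi'=\pi_r$.
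\end{proof}

\section{Exponential convergence}\label{sc:exp}

In this section $Z=Z_b$. A vector $\xi$ lies in $N_{Z_b}(z)$ if and only if
\begin{equation}\label{eq:cone}
\xi=\sum_{i=1}^p\mu_iQ_i\Pi_iz+\sum_{i=p+1}^k\mu_i\nu_i,\qquad \mu_i\ge0,\quad \mu_i=0\text{ unless }g_i(z)=b_i .
\end{equation}
For $I\subset\{1,\dots,k\}$, put
\[
Z_{b,I}=\{z:g_i(z)\le b_i\text{ for }i\in I\},\qquad S_I=\{r\in S:g_i(r_z)=0\text{ for }i\in I\}.
\]
The normal cone of $Z_{b,I}$ is given by \eqref{eq:cone} with $\mu_i=0$ for $i\notin I$. The set $S_I$ is a subspace, and $Z_{b,I}+r_z=Z_{b,I}$ for $r\in S_I$.

\begin{definition}
A set $I$ is \emph{deficient} if $S_I\ne\{0\}$. A solution is \emph{carried by $I$} if $\xi_t\in N_{Z_{b,I}}(z_t)$ for a.e.\ $t\ge0$. We let $\cB_I$ be the set of thresholds $b$ for which some stationary solution is almost surely carried by $I$, and we let $\cB$ be the union of the $\cB_I$ over all deficient $I$.
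\end{definition}

The full index set is not deficient: the conditions $g_i(r_z)=0$ for all $i$ force $r_z=0$, and then $r_h=0$. Parts 1 and 2 of Theorem~\ref{thm:main} rest on two propositions.

\begin{proposition}\label{prop:thresholds}
The set $\cB$ is closed in $(0,\infty)^k$ and contained in $\overline{\cM}$. The set $\cB\setminus\cM$ is Lebesgue-null.
\end{proposition}

The second proposition concerns the Lipschitz constant of the flow on $\cC$,
\[
L_t=\sup_{x\ne\tilde x\in\cC}\frac{|X^x_t-X^{\tilde x}_t|}{|x-\tilde x|}.
\]
This random variable is at most $1$ and is nonincreasing in $t$.

\begin{proposition}\label{prop:contraction}
If $b\notin\cB$, then $\E L_T<1$ for some $T\ge T_0$.
\end{proposition}

\subsection{Exceptional thresholds: Proof of Proposition~\ref{prop:thresholds}}

Fix a deficient set $I$. Let $e\in\R^k$ be the indicator vector of its complement, so that $e\ne0$.

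\textit{Step 1: $\cB_I$ is closed.} Let $b^j\in\cB_I$ converge to $b\in(0,\infty)^k$, and let $Y^j$ be corresponding stationary solutions carried by $I$. Their initial laws are tight by Lemma~\ref{lem:lyap}. By passing to a subsequence and using Skorokhod's representation, we may assume that $Y^j_0$ converges almost surely, with the whole sequence independent of $W$.

For a fixed realization, \eqref{eq:duhamel}, Lemma~\ref{lem:energy} and the equations show that the $Y^j$ are bounded and equicontinuous on bounded intervals. Apply Lemma~\ref{lem:closed} with $F_j=Z_{b^j}$, and then with $F_j=Z_{b^j,I}$. Every limit point is a solution for the thresholds $b$ and is carried by $I$. By uniqueness of solutions, the whole sequence converges. The law of the limit at time $t$ does not depend on $t$, so $b\in\cB_I$.

\textit{Step 2: relaxing the unused constraints.} We claim that
\begin{equation}\label{eq:relax}
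b\in\cB_I,\ \eps>0\quad\Longrightarrow\quad b+\eps e\in\cB_I\cap\cM .
\end{equation}
Let $Y=(v,h,z)$ be a stationary solution for $b$ carried by $I$. For all sufficiently small $r\in S_I$ we have $Z_b+r_z\subset Z_{b+\eps e}\subset Z_{b,I}$. Therefore
\[
\xi\in N_{Z_{b,I}}(z)=N_{Z_{b,I}}(z+r_z)\subset N_{Z_{b+\eps e}}(z+r_z).
\]
So $Y+r$ is a stationary solution for $b+\eps e$, carried by $I$. Distinct values of $r$ give distinct laws. This proves \eqref{eq:relax}, and hence $\cB_I\subset\overline{\cM}$.

\textit{Step 3: the remainder is null.} Let $G$ be the Borel set of those $b\in\cB_I$ for which $b-e/j\notin\cB_I$ for all integers $j\ge1$. By \eqref{eq:relax}, $\cB_I\setminus\cM\subset G$. Again by \eqref{eq:relax}, each line parallel to $e$ meets $G$ at most once. By Fubini's theorem $G$ is null. Taking the finite union over deficient $I$ completes the proof. \qed

\subsection{Contraction on a level set: Proof of Proposition~\ref{prop:contraction}}

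For a fixed noise path and an integer $T\ge1$, define the \emph{record} of the solution $X^x$ by
\[
I_T(x)=\Big\{1\le i\le p:\int_0^T|\Pi_i\xi_t|\,dt\ge\frac1T\Big\}\cup\Big\{i>p:\ g_i(z_t)=b_i\text{ for some }t\in[0,T]\Big\}.
\]
It lists the ellipsoids on which a definite amount of plastic flow has occurred, and the linear constraints that have been reached. We first show that records eventually cease to be deficient. We then show that a common record which is not deficient forces contraction.

\begin{lemma}\label{lem:record}
Let $b\notin\cB$. Almost surely there is an integer $T$ such that $I_T(x)$ is deficient for no $x\in\cC$.
\end{lemma}

\begin{proof}
Let $\pi$ and $Y$ be as in Theorem~\ref{thm:structure}, and let $\mathbf P$ be the law of $Y$ on $C([0,\infty);\X)$. It is ergodic under time shifts. Apply Birkhoff's theorem to a countable base of open sets. Almost surely, every path in $\supp\mathbf P$ is then a locally uniform limit of shifts $Y_{t_j+\cdot}$ with $t_j\to\infty$. Fix a realization for which this and the convergence in Theorem~\ref{thm:structure} both hold.

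Suppose that for every $T$ there is $x_T\in\cC$ with a deficient record $I_T(x_T)$. Along a subsequence, these records equal a fixed set $I$, and $x_T\to x$. Then $X^{x_T}\to X^x$ uniformly on $[0,\infty)$. By Lemma~\ref{lem:closed}, the plastic strain rates converge weakly on bounded intervals. Hence $X^x$ has $\Pi_i\xi=0$ for each $i\in\{1,\dots,p\}\setminus I$. On $[0,T]$, the solution $X^{x_T}$ reaches no linear constraint outside $I$. Lemma~\ref{lem:closed}, applied in $E_0$, therefore shows that $\Pi_0\xi$ is normal to the polyhedron $\Pi_0Z_{b,I}$ at $\Pi_0z$. Thus $X^x$ is carried by $I$.

Let $r\in\cR$ be the limit of $X^x_t-Y_t$. For each path $\zeta\in\supp\mathbf P$, the path $\zeta+r$ is a locally uniform limit of shifts of $X^x$. By Lemma~\ref{lem:closed}, it satisfies $Bv-\dot z\in N_{Z_{b,I}}(z)$ a.e. By Step 1 of Section~\ref{sc:inv}, the stationary solution with initial law $\pi_r$ has as its law the translate of $\mathbf P$ by $r$. This solution is therefore almost surely carried by $I$. So $b\in\cB_I$, a contradiction.
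\end{proof}

\begin{lemma}\label{lem:pair}
Fix $b$, a noise path and an integer $T\ge1$. There is $\theta\in(0,1)$ such that
\[
|X^x_T-X^{\tilde x}_T|\le\theta|x-\tilde x|
\]
whenever $x,\tilde x\in\cC$ have the same record and this record is not deficient.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of pairs $x\ne\tilde x$ in $\cC$, all with the same non-deficient record $I$, along which $|\delta X_T|/|\delta X_0|\to1$. We omit the sequence index and pass to subsequences freely. Set
\[
\eps=|\delta X_0|,\qquad (a,\chi,w)=\eps^{-1}(\delta v,\delta h,\delta z),\qquad \eta=\eps^{-1}\delta\xi .
\]
These functions satisfy
\begin{equation}\label{eq:diff}
\dot a=-Ca-H^{\top}\chi-B^{\top}w,\qquad \dot\chi=Ha,\qquad \dot w=Ba-\eta .
\end{equation}
Since $Z_b$ is a product, $\ip{\Pi_i\eta}{\Pi_iw}\ge0$ for each $i$. By \eqref{eq:energy}, the quantity $|a|^2+|\chi|^2+|w|^2$ is at most $1$ and tends to $1$ uniformly on $[0,T]$, and
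\begin{equation}\label{eq:small}
\int_0^T|a|^2dt\to0,\qquad \int_0^T\ip{\Pi_i\eta}{\Pi_iw}\,dt\to0\quad(0\le i\le p).
\end{equation}
As $\dot a$ is bounded, $a\to0$ uniformly. We may then assume that $\chi$ converges uniformly to a constant $\chi^\infty$. We examine $w$ block by block.

\textit{Step 1: the polytope.} Write $\hat w=\Pi_0w$ and $\hat\eta=\Pi_0\eta$. We may assume that the initial value of $\hat w$ converges to some $w^*$. By \eqref{eq:cone},
\[
\hat\eta=\sum_{i>p}\alpha_i\nu_i,\qquad \alpha_i=\eps^{-1}(\mu_i-\tilde\mu_i).
\]
If $\mu_i>0$ then $\ip{\nu_i}{\hat w}\ge0$, and if $\tilde\mu_i>0$ then $\ip{\nu_i}{\hat w}\le0$. So $\alpha_i\ip{\nu_i}{\hat w}\ge0$ for every $i>p$.

Choose $\rho>0$ such that $|q-w^*|\le\rho$ implies $|\ip{\nu_i}{w^*}|\le2|\ip{\nu_i}{q}|$ for all $i>p$. This is possible because there are finitely many $\nu_i$, and those orthogonal to $w^*$ impose no condition. While $|\hat w-w^*|\le\rho$, we have
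\[
\ip{\hat\eta}{w^*}\le2\sum_{i>p}|\alpha_i|\,|\ip{\nu_i}{\hat w}|=2\ip{\hat\eta}{\hat w},
\]
and hence
\[
\frac12\frac d{dt}|\hat w-w^*|^2\le\rho|Ba|-\ip{\hat\eta}{\hat w}+\ip{\hat\eta}{w^*}\le\rho|Ba|+\ip{\hat\eta}{\hat w}.
\]
By \eqref{eq:small}, the integral of the right side over $[0,T]$ tends to $0$. So, far enough along the sequence, $\hat w$ never leaves the ball of radius $\rho$ around $w^*$, and $\hat w\to w^*$ uniformly.

If $i\in I$ and $i>p$, each of the two solutions reaches the $i$th constraint. Thus $\ip{\nu_i}{\hat w}$ is nonnegative at some time and nonpositive at some time. It follows that $\ip{\nu_i}{w^*}=0$.

In the next two steps we fix $i\in\{1,\dots,p\}$ and write $Q=Q_i$ and $u=\Pi_iBv$. The letters $z,\xi,w,\eta$ denote components in $E_i$. Put $\varphi(z)=\frac12\ip{Qz}{z}$.

\textit{Step 2: an ellipsoid in $I$.} When $\xi\ne0$, it is a positive multiple of $Qz$, and $\varphi(z)\ge\varphi(\tilde z)$. The identity
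\[
\ip{Qz}{\delta z}=\varphi(z)-\varphi(\tilde z)+\varphi(\delta z)
\]
then gives $\ip{\delta\xi}{\delta z}\ge\ip{\xi}{\delta z}\ge c|\xi|\,|\delta z|^2$. Since $i$ is in the record,
\[
\frac cT\min_{[0,T]}|w|^2\le\int_0^T\ip{\eta}{w}\,dt\to0 .
\]
By \eqref{eq:diff} and \eqref{eq:small}, the total variation of $|w|^2$ on $[0,T]$ also tends to $0$. Hence $w\to0$ uniformly in this block.

\textit{Step 3: an ellipsoid outside $I$.} Here we need only compactness. We use the argument for Lipschitz dependence in $W^{1,1}$ for smooth yield sets; see \cite{BKS}. Let $\psi=\ip{Qz}{\xi}\ge0$. Then $\xi=\psi\,\Theta(z)$, where $\Theta$ is a Lipschitz extension of $Qz/|Qz|^2$ from the boundary to the whole ellipsoid. We have
\[
\frac d{dt}\delta\varphi=\delta\ip{Qz}{u}-\delta\psi,\qquad \delta\psi\,\delta\varphi\ge0 .
\]
The inequality holds because $\psi$ vanishes in the interior. On the set $\{\delta\varphi=0\}$, the derivatives of $\delta\varphi$ and $|\delta\varphi|$ vanish a.e. Therefore, almost everywhere,
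\[
|\delta\psi|+\frac d{dt}|\delta\varphi|\le|\delta\ip{Qz}{u}|\le c\eps .
\]
Here we used that, by \eqref{eq:duhamel}, $u$ is bounded on $[0,T]$ uniformly over initial points in $\cC$. By Lemma~\ref{lem:energy}, so is $\psi$. Integration gives $\int_0^T|\delta\psi|\le c\eps$, and thus $\int_0^T|\eta|\le c$. So $w$ has uniformly bounded variation in this block. By Helly's theorem, a subsequence converges at every $t\in[0,T]$.

\textit{Step 4: the contradiction.} We return to the full vector $w$. Along a subsequence, it converges pointwise to a function $w^\infty$ that satisfies
\[
|\chi^\infty|^2+|w^\infty_t|^2=1,\qquad g_i(w^\infty_t)=0\quad(i\in I)
\]
for every $t\in[0,T]$. Integrate the first equation of \eqref{eq:diff} over subintervals and pass to the limit by dominated convergence. This gives $H^{\top}\chi^\infty+B^{\top}w^\infty_t=0$ for a.e.\ $t$. For such $t$, the vector $(0,\chi^\infty,w^\infty_t)$ is a unit vector in $S_I$. This contradicts $S_I=\{0\}$.
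\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Fix a realization and an integer $T$ as in Lemma~\ref{lem:record}, and take $\theta$ from Lemma~\ref{lem:pair}. Given $x,\tilde x\in\cC$, divide the segment between them into $2^k$ equal parts. There are $2^k+1$ division points and at most $2^k$ possible records, so two of the points have the same record. They are at distance at least $2^{-k}|x-\tilde x|$. Apply Lemma~\ref{lem:pair} to these two points, and the $1$-Lipschitz bound to the two remaining pieces of the segment. This yields
\[
L_T\le1-2^{-k}(1-\theta)<1 .
\]
Thus almost surely $L_T<1$ for all large $T$. Hence $\PP(L_T<1)>0$ for some deterministic $T\ge T_0$.
\end{proof}

\subsection{Exponential ergodicity: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of parts 1 and 2]
Let $b\notin\cB$. Take $T$ from Proposition~\ref{prop:contraction}, and write $\E L_T=1-\kappa$ with $\kappa\in(0,1]$. Set
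\[
\beta=\frac{\kappa}{4K},\qquad U=|y|+|\tilde y|,\qquad D(x,\tilde x)=|x-\tilde x|\,(1+\beta U).
\]
Recall that $|\delta X_T|\le|x-\tilde x|$ for every realization. If $U\le8K$, both points lie in $\cC$, and \eqref{eq:lyap} gives
\[
\E D(X^x_T,X^{\tilde x}_T)\le|x-\tilde x|\Big(1-\kappa+\frac{\beta U}2+2\beta K\Big)\le\Big(1-\frac\kappa2\Big)D(x,\tilde x).
\]
If $U>8K$, it gives
\[
\E D(X^x_T,X^{\tilde x}_T)\le|x-\tilde x|\Big(1+\frac{3\beta U}4\Big)\le\frac{1+6\beta K}{1+8\beta K}\,D(x,\tilde x).
\]
We iterate these bounds using the Markov property of the two-point motion. Since $|\delta X_t|$ is nonincreasing between multiples of $T$, we obtain \eqref{eq:sync}. Now integrate \eqref{eq:sync} in $\tilde x$ against any invariant measure, which has a finite second moment by Lemma~\ref{lem:lyap}. This gives \eqref{eq:mix}, and hence uniqueness.

In particular $\cM\subset\cB$. Proposition~\ref{prop:thresholds} now shows that $\cB=\overline{\cM}$ and that $\overline{\cM}\setminus\cM$ is null.
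\end{proof}

\begin{proof}[Proof of part 3]
Let $J$ be the set of excited elements. By part 1, it suffices to show that $\cM$ is empty if and only if $S_J=\{0\}$.

Suppose $S_J=\{0\}$. Consider a stationary solution carried by a set $I$, and let $i\notin I$. Then $\Pi_i\xi=0$, so $\int_0^t\Pi_iBv_s\,ds=\Pi_i(z_t-z_0)$ is bounded by $\diam Z_b$. Let $O^v$ be the $v$-component of $O$. By \eqref{eq:duhamel}, conditionally on the initial state, the centered Gaussian vector $\int_0^t\Pi_iBO^v_s\,ds$ is bounded for each $t$. It therefore vanishes, and so $\Pi_iBO^v_t=0$ almost surely. Since $O_t$ has support $\cV$, the element $i$ is not excited. Hence $J\subset I$, and $I$ is not deficient. It follows that $\cB$ and $\cM$ are empty.

Conversely, let $0\ne r\in S_J$. Fix $b_i$ for $i\in J$, and let $X$ be the solution starting at $0$ with the unbounded yield set $Z_{b,J}$. Put $\Pi=\sum_{i\notin J}\Pi_i$. Let $A'$ be the matrix in \eqref{eq:A} with $H$ replaced by $H'v=(Hv,\Pi Bv)$. The process $(v,h,\Pi z)$ stays in $\R^n\times\operatorname{range}H'$. It solves the linear equation with matrix $A'$, the same noise, and the bounded force $f-B^{\top}(z-\Pi z)$. On this space, $e^{tA'}$ decays exponentially, by the proof of Lemma~\ref{lem:lyap}.

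By the definition of $J$, we have $A'(y,0)=(Ay,0)$ for $y\in\cV$. So the stochastic convolution in Duhamel's formula is $(O_t,0)$. Consequently $\sup_t|\Pi z_t|$ is bounded by a deterministic constant. If the thresholds $b_i$ with $i\notin J$ are large enough, both $X$ and $X+r$ therefore solve \eqref{eq:main} with $Z=Z_b$. Their difference does not tend to $0$. By Theorem~\ref{thm:structure}, $\cR\ne\{0\}$, that is, $b\in\cM$.
\end{proof}

\section{Convergence in total variation}\label{sc:tv}

We now let $Z$ be any yield set that satisfies the hypotheses of Theorem~\ref{thm:tv}. We use Harris' theorem in the form of \cite[Theorem 1.3]{HM}.

\begin{theorem}\label{thm:harris}
Let $P$ be a Markov kernel, and let $V\ge0$ be a measurable function with $PV\le a_1V+a_2$, where $a_1\in(0,1)$ and $a_2\ge0$. Suppose that for some $\rho>2a_2/(1-a_1)$, the measures $P(x,\cdot)$ with $V(x)\le\rho$ all dominate one nonzero measure. Then there are $\beta>0$ and $\theta<1$ such that
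\[
\int(1+\beta V)\,d|\mu_1P-\mu_2P|\le\theta\int(1+\beta V)\,d|\mu_1-\mu_2|
\]
for all probability measures $\mu_1$ and $\mu_2$.
\end{theorem}

The drift condition is \eqref{eq:lyap}. To prove the minorization, we first drive the process into a set where its dynamics is simple, and then bound the density of the paths that stay in that set. Two-stage arguments of this kind are used in \cite{MSH} for degenerate diffusions and in \cite{DKXZ} for a process with resets. In our case the set lies in the boundary of $\X$. The finite-time arrival at a vertex in Step 1 is familiar for sweeping processes \cite{GMR}.

\begin{proposition}\label{prop:minor}
There are $T\ge T_0$, $c>0$ and a ball $\mathcal D\subset\R^{n+\ell}$ such that
\[
P_T(x,\cdot)\ge c\,\mathrm{Leb}|_{\mathcal D}\otimes\delta_{z^*}\qquad\text{for all }x\in\cC .
\]
\end{proposition}

\begin{proof}
Put $\bar y_t=e^{tA}(v^*,0)$. By continuity, and because $N_Z(z^*)$ is a cone, there are $s,a>0$ with the following property. For all $\Lambda>0$, $t\in[0,2s]$ and $y=(v,h)$,
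\begin{equation}\label{eq:tube}
|y-\Lambda\bar y_t|\le\Lambda a\quad\Longrightarrow\quad Bv+u\in N_Z(z^*)\ \text{ whenever }|u|\le\Lambda a .
\end{equation}
Since $\cV=\R^{n+\ell}$, the covariance of $O_s$ is invertible. So we can write $O_t=G_tO_s+\Xi_t$ on $[0,s]$. Here $G$ is a continuous deterministic matrix function, and $\Xi$ is a continuous Gaussian process independent of $O_s$. Choose $M_3$ with $\PP(\sup_{[0,s]}|\Xi|\le M_3)\ge\frac12$, and set
\[
M_1=8K+M_0+1,\qquad M_2=M_1+M_0+1 .
\]
Now fix $\Lambda$ so large that
\begin{equation}\label{eq:Lambda}
\Lambda as\ge\diam Z,\qquad \Lambda a\ge M_1+M_0+M_2\sup_{[0,s]}|G|+M_3 .
\end{equation}

\textit{Step 1: reaching the vertex.} By controllability, there is a continuous path $\bar\omega$, starting at $0$ and constant after time $T_0$, with $O_{T_0}(\bar\omega)=\bar y_0$. Then $O_{T_0+t}(\bar\omega)=\bar y_t$ for $t\ge0$. Wiener measure has full support, so the event
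\[
\sup_{0\le t\le s}|O_{T_0+t}-\Lambda\bar y_t|\le1
\]
has positive probability. On this event, \eqref{eq:duhamel} gives $|y_{T_0+t}-\Lambda\bar y_t|\le M_1$ for all $t\in[0,s]$ and all initial points in $\cC$. By \eqref{eq:tube}, on $[T_0,T_0+s]$ we have
\[
\frac12\frac d{dt}|z-z^*|^2\le\ip{Bv}{z-z^*}\le-\Lambda a\,|z-z^*| .
\]
By \eqref{eq:Lambda}, it follows that $z_{T_0+s}=z^*$.

\textit{Step 2: diffusing at the vertex.} Restart from a point $(y,z^*)$ with $|y-\Lambda\bar y_s|\le M_1$. Consider the linear process
\[
\hat y_t=e^{tA}y+\int_0^te^{(t-\tau)A}(f-B^{\top}z^*,0)\,d\tau+O_t .
\]
The integral is bounded by $M_0$, as in the proof of Lemma~\ref{lem:lyap}. Let $\mathcal D$ be the unit ball centered at $\Lambda\bar y_{2s}$. If $\hat y_s\in\mathcal D$, then $|O_s|\le M_2$. If in addition $\sup_{[0,s]}|\Xi|\le M_3$, then \eqref{eq:Lambda} gives $|\hat y_t-\Lambda\bar y_{s+t}|\le\Lambda a$ on $[0,s]$. In that case $B\hat v_t\in N_Z(z^*)$ by \eqref{eq:tube}, so $(\hat y_t,z^*)$ is the solution of \eqref{eq:main} on $[0,s]$.

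Let $c_0>0$ be the minimum of the density of $O_s$ on the centered ball of radius $M_2$. By independence of $\Xi$ and $O_s$, for every Borel set $F\subset\mathcal D$,
\[
P_s\big((y,z^*),F\times\{z^*\}\big)\ge\tfrac12\,\PP(\hat y_s\in F)\ge\tfrac12\,c_0\,\mathrm{Leb}(F).
\]
The Markov property now gives the claim with $T=T_0+2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Apply Theorem~\ref{thm:harris} to $P_T$ with $V=|y|$, $a_1=\frac12$, $a_2=K$ and $\rho=8K$. Invariant measures exist and integrate $V$, so there is exactly one. The norm with weight $1+\beta V$ is equivalent to $\|\cdot\|$, which gives the estimate at multiples of $T$. By \eqref{eq:lyap}, $\|\mu P_t-\pi\|\le(1+K)\|\mu-\pi\|$ for every $t\ge0$. This covers the intermediate times.
\end{proof}

\section{Conclusion}\label{sc:conclusion}

A damped elastoplastic structure under white noise can retain only one piece of information about its initial state, namely a self-stress. For polyhedral and von Mises elements, and outside a null set of thresholds, there are two possibilities. Either the ergodic measures form a continuum of translates, or the system mixes exponentially. No non-degeneracy of the noise is needed for this alternative.

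Some questions remain. The constants come from a compactness argument, so we have no explicit bound on $\lambda$. We have not determined the rate of convergence for thresholds in $\overline{\cM}$. Finally, we rely on linear viscous damping in \eqref{eq:ass}. When plastic flow is the only source of dissipation, Lemma~\ref{lem:lyap} fails and a different Lyapunov function would be needed.

\appendix
\section{Examples}\label{sc:examples}

\paragraph{Shear buildings.}
Consider $n$ floors with positive diagonal mass matrix $M$ and displacements $q_j$ relative to the ground. The storey drifts are $(\nabla q)_j=q_j-q_{j-1}$, with $q_0=0$. Storey $j$ contains, in parallel, a dashpot with coefficient $c_j>0$, a linear spring of stiffness $\kappa c_j$, and finitely many elasto-perfectly-plastic springs. Here $\kappa\ge0$, and $\kappa=0$ corresponds to $\ell=0$. The ground acceleration is a scalar white noise. With $v=M^{1/2}\dot q$ we obtain \eqref{eq:main}, where
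\[
C=M^{-1/2}\nabla^{\top}\operatorname{diag}(c_j)\nabla M^{-1/2},\qquad H^{\top}H=\kappa C,\qquad \Sigma=-M^{1/2}\mathbf 1 .
\]
The set $Z$ is a box, and $B$ has no zero row.

No eigenvector $M^{1/2}\phi$ of $C$ is orthogonal to $\Sigma$. Indeed, suppose $\nabla^{\top}\operatorname{diag}(c_j)\nabla\phi=\mu M\phi$ and $\mathbf 1^{\top}M\phi=0$. Summing the equations gives $c_1\phi_1=0$, and the three-term recursion then gives $\phi=0$. When $\kappa=0$, the Hautus test yields $\cV=\R^n$.

When $\kappa>0$, an eigenvector $(v,h)$ of $A^{\top}$ has eigenvalue $\mu\ne0$, has $v\ne0$, and satisfies $(\mu+\kappa)Cv=-\mu^2v$. So $v$ is an eigenvector of $C$, and the Hautus test yields $\cV=\R^{2n}$. Theorem~\ref{thm:tv} therefore applies for every $n$ and all thresholds.

\paragraph{Non-uniqueness.}
Take $n=2$, $\ell=0$, $C=\mathrm{Id}$, $\Sigma=(1,0)^{\top}$ and $Bv=(v_1-v_2,v_2,v_2)$, with three uniaxial elements. Only the first element is excited, and the self-stress $r_z=(0,1,-1)$ vanishes on it. By Theorem~\ref{thm:main}, $\cM$ is not empty.

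\paragraph{The role of the shape of $Z$.}
Take $n=d=1$, $\ell=0$, $f=0$, $C=\Sigma=1$ and $Bv=(v,0)$, and write $z=(z',z'')$. For both yield sets below, the set $\{z''=0\}$ is invariant and carries an ergodic measure $\pi$.

First let $Z$ be a disc centered at $0$. Part 3 of Theorem~\ref{thm:main} gives \eqref{eq:mix}. However, $\dot z''=-\mu z''$ with $\mu$ locally bounded, so $z''$ never vanishes if it starts away from $0$. Thus $P_t(x,\cdot)$ and $\pi$ stay mutually singular. The vertex condition in Theorem~\ref{thm:tv} cannot be dropped.

Next let $Z=\{(z')^4+(z'')^4\le b^4\}$. By the Gaussian argument in the proof of part 3, the stationary solution must yield. So $\supp\pi$ contains a point with $z=(\pm b,0)$. Since $S$ is the $z''$-axis, $\cR=\{0\}$, and the invariant measure is unique for every $b$. On the other hand, $\dot z''=-\mu(z'')^3$ with $0\le\mu\le c|v|$. If $z''_0\ne0$, this gives $\E[(z''_t)^{-2}]\le c(1+t)$. By Jensen's inequality,
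\[
\mathcal W_1\big(P_t(x,\cdot),\pi\big)\ge\E|z''_t|\ge c(1+t)^{-1/2}.
\]
So Theorem~\ref{thm:main} does not extend to arbitrary convex yield sets.

\end{document}
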